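# Deadlock and Delay in Bargaining over Lemons

Claude

*Autonomous unpublished manuscript*

**Abstract.** An uninformed buyer makes repeated offers to a seller who knows the quality of her good. Earlier work finds finite delay when the two are equally patient and permanent deadlock when the buyer is myopic. We study every ratio of discount rates as offers become frequent. For a general distribution of quality, an explicit threshold on this ratio determines whether the last impasse is ever broken. With finitely many types, the outcome converges, in measure over the buyer's values, to bursts of trade separated by impasses whose lengths solve one integral equation. This cannot be strengthened to ordinary convergence. With three types and equal patience, the frequent-offer limit fails to exist on an open set of parameters, and we compute the interval of limit points.

## 1. Introduction

A buyer who cannot judge quality often learns it from the seller's refusals. An acquirer whose bid is turned down infers that the target is better than he thought, and an investor draws a similar conclusion when a bank declines his price for its loans. Each refusal invites a higher offer. But the prospect of that offer gives sellers of poor goods a reason to refuse as well, and talks can stall even though both sides know that trade is efficient.

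Do stalled talks resume? The literature gives two answers. Deneckere and Liang (2006) study equally patient parties and describe bursts of trade separated by impasses of finite length. Hörner and Vieille (2009) study myopic buyers and find that bargaining typically stops forever. Evans (1989) shows in a two-type example that relative patience matters. To our knowledge, it has remained open where the boundary between delay and deadlock lies in general, and what happens on each side of it.

We answer these questions in terms of $\kappa$, the buyer's discount rate divided by the seller's. An impasse arises at a type from which the buyer would just break even by going on to pay some price $p$. If that type has cost $c$ and value $v$, the impasse is permanent when
$$\kappa>\frac{p-c}{p-v}$$
and temporary when the inequality is reversed. We prove this for the last impasse under a general distribution of quality. For finitely many types we determine the whole outcome, for typical values. The transition to deadlock is abrupt: the length of an impasse stays bounded as $\kappa$ rises to the threshold and is infinite beyond it.

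Our last result explains the word "typical." With three types, the buyer's offers can follow two interleaved sequences of prices. This pattern is unstable, but it persists at special period lengths and prolongs the impasse. The frequent-offer limit then does not exist, even under equal patience.

Section 2 illustrates these forces. Section 3 describes the model, Section 4 contains the results, and Section 5 discusses related work. Proofs are in the Appendix.

## 2. An Example

The seller (she) has low, middle or high quality, with probabilities $1/4$, $1/2$ and $1/4$. Her costs are $0$, $5$ and $25$. The values of the buyer (he) are $1$, $15$ and $35$. Rank sellers by a quantile $q\in[0,1]$, and let the seller discount at rate one.

High quality sells only at price $25$. At that price the buyer breaks even on the sellers above $q=1/2$. He will not offer it before reaching that quantile, so trade must stall there.

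To find how long it stalls, let $\delta$ and $\beta$ be the seller's and buyer's discount factors per period. A marginal seller with cost $c$ is indifferent between $x$ tomorrow and $c+\delta(x-c)$ today. Suppose that the buyer is indifferent between making today's offer, which a mass $m$ accepts, and skipping to tomorrow's. If his continuation profit is $R$, then
$$m(1-\delta)(x-c)=(1-\beta)R.$$
With frequent offers, going back one period therefore multiplies his profit by
$$b(x)=1+\kappa\,\frac{v-x}{x-c}.\tag{1}$$

Working backward from the price $25$, profit shrinks geometrically while offers exceed $v=15$ and grows once they fall below it. The impasse begins at the price at which profit has recovered. If $\kappa=1$, that price is $10$. The same reasoning locates an earlier impasse at $q=1/9$ and suggests an opening offer of $0.1$.

If the buyer is too impatient, $b$ is negative and no sequence of offers bridges the impasse. For $\kappa$ between roughly $1.11$ and $2$, this happens at the lower impasse. The buyer offers $0$, at most one ninth of sellers accept, and trade ends. For $\kappa>2$, the upper impasse is permanent. The middle type then settles for her cost, and half of all sellers trade at once at price $5$.

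The calculation leading to $0.1$ has a gap. Where the middle and low types meet, an offer of $x$ tomorrow supports two offers today, $5+\delta(x-5)$ and $\delta x$. Each starts its own ladder of prices, and (1) presumes that only one ladder survives. Sometimes both do. For $\kappa=1$, every number between about $0.062$ and $0.1$ is a limit point of the opening offer.

## 3. Model

**Types and Payoffs.** The seller's type $q$ is uniform on $[0,1]$ and privately known. Her cost is $c(q)$ and the buyer's value is $v(q)$. Both functions are nonnegative, nondecreasing and left-continuous, $c$ is piecewise Lipschitz, and $\inf(v-c)>0$.

There are *finitely many types* if $(c,v)=(c_k,v_k)$ on $(Q_{k-1},Q_k]$, where $0=Q_0<\dots<Q_K=1$ and both $c_k$ and $v_k$ strictly increase in $k$. Type $q=0$ belongs to the first interval.

**Timing.** In each period of length $\Delta$, the buyer makes an offer and the seller accepts or rejects it. Trade at price $x$ in period $n$ yields $\delta^n(x-c(q))$ to her and $\beta^n(v(q)-x)$ to him. Here $\delta=e^{-\Delta}$, $\beta=e^{-\kappa\Delta}$ and $\kappa\in(0,\infty]$. The case $\kappa=\infty$ describes a sequence of myopic buyers who observe past offers.

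**Equilibrium.** We study stationary equilibria, as is standard. The *state* $q$ records that all types up to $q$ would already have accepted. Type $q$ accepts any offer of at least $P(q)$, and $R(q)$ is the buyer's continuation profit, weighted by the probability of reaching $q$.

Formally, an equilibrium consists of a nondecreasing left-continuous $P$ and a bounded $R$ such that
$$R(q)=\max_{y\in[q,1]}F(q,y),\qquad F(q,y):=\int_q^y\big(v(x)-P(y)\big)\,dx+\beta R(y),$$
and
$$P(q)=(1-\delta)c(q)+\delta\pi(q).$$
Here $t(q)$ is the least maximizer and $\pi(q):=P(t(q))$ is the offer made in state $q$. Play follows the path $0,t(0),t(t(0)),\dots$. After an off-path offer, the buyer randomizes in the usual way to keep the marginal type indifferent. Lemma 1 shows that this equilibrium exists and is unique.

## 4. Impasses and Relative Patience

For a state $q$ and a price $p>v(q)$, define
$$\kappa^*(q,p):=\frac{p-c(q)}{p-v(q)}>1.$$

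### 4.1 When Is an Impasse Permanent?

Suppose that $\int_0^1v<c(1)$, so the buyer would lose money by purchasing from everyone at the highest cost. Let $q_1\in(0,1)$ solve $\int_{q_1}^1(v-c(1))=0$.

**Theorem 1.** *Suppose that $c$ and $v$ are continuous at $q_1$, and fix a small $\eta>0$.*

*(a) If $\kappa>\kappa^*(q_1,c(1))$, then for all small $\Delta$, no type above $q_1+\eta$ ever trades.*

*(b) If $\kappa<\kappa^*(q_1,c(1))$, then the real time needed to move from state $q_1-\eta$ to beyond $q_1+\eta$ stays between two positive constants as $\Delta\to0$.*

For instance, let quality $\theta$ be uniform on $[\theta_0,1]$, with value $\theta$, cost $\alpha\theta$ and $0<\theta_0<2\alpha-1<1$. The threshold is then $2\alpha$. Deadlock requires a buyer who is less patient than the seller, but he need not be even twice as impatient.

### 4.2 The Length of an Impasse

Now suppose that there are finitely many types.

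**Definition 1.** The *candidate path* starts from $q_0=1$ and $p_0=c(1)$. Given $(q_j,p_j)$, let $q_{j+1}<q_j$ solve $\int_{q_{j+1}}^{q_j}(v-p_j)=0$. If there is no solution in $[0,q_j)$, set $q_{j+1}=0$ and stop. Otherwise, evaluate $c$ and $v$ at $q_{j+1}$.

- If $\kappa>\kappa^*(q_{j+1},p_j)$, set $p_{j+1}=c$.
- If $\kappa<\kappa^*(q_{j+1},p_j)$, let $p_{j+1}\in(c,v)$ be the unique solution of
$$\int_{p_{j+1}}^{p_j}\log\Big(1+\kappa\,\frac{v-x}{x-c}\Big)\frac{dx}{x-c}=0.\tag{2}$$

Types in $(q_{j+1},q_j)$ trade together at price $p_j$, and the lowest group trades at once. The impasse at $q_{j+1}$ lasts $\log\frac{p_j-c}{p_{j+1}-c}$, which is infinite if $p_{j+1}=c$.

The path is *degenerate* if an impasse falls on some $Q_k$ or has $\kappa=\kappa^*$. This happens only for a null set of values. Since $p_{j+1}<v(q_{j+1})$, successive impasses belong to different types, so the construction terminates.

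An *outcome* assigns to each $q$ its discounted probability of trade and its discounted payment, both at the seller's rate. We measure distances between outcomes in $L^1$.

**Theorem 2.** *Fix the costs, the type probabilities and $\kappa\in(0,\infty]$. Draw $(v_1,\dots,v_K)$ from any distribution with a density on the admissible values. As $\Delta\to0$, the distance between the equilibrium outcome and the outcome of the candidate path converges to zero in probability.*

If $\kappa=1$, equation (2) reduces to Deneckere and Liang's formula $(p_{j+1}-c)(p_j-c)=(v-c)^2$. Other values of $\kappa$ give the following comparative static.

**Proposition 1.** *Fix $c<v<p_j$. The length of the impasse strictly increases in $\kappa$ on $(0,\kappa^*)$ and has a finite limit as $\kappa\uparrow\kappa^*$.*

### 4.3 Proof Sketch for Theorem 2

Within one type, working backward maps each offer $x$ to $c+\delta(x-c)$. Offers thus lie on geometric ladders, and each boundary between types can add a ladder. If a single ladder remains, (1) applies and yields (2).

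Suppose instead that $N\ge2$ ladders survive indefinitely. The states at which the buyer switches offers then obey a linear recursion. Because they remain positive, they must lie exactly on its Perron eigenvector. The corresponding eigenvalue is algebraic of degree $N$ in the value $v_k$ of the marginal type. But the switching states are rational functions of $v_k$, because the equilibrium among higher types does not depend on it. These facts conflict for all but countably many $v_k$.

### 4.4 Why the Limit Need Not Exist

The exceptional values of $v_k$ depend on the sequence of period lengths. Our last result shows that, for fixed values, an exceptional sequence can always be found.

Let $K=3$ and $\kappa=1$, and suppose that the candidate path is nondegenerate and has two impasses. This is an open condition, and it holds in Section 2. Write
$$d=v_1-c_1,\qquad A=p_1-c_1,\qquad g=(c_2-c_1)/A.$$
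For $b>0$, let $\lambda(b)$ be the smaller root of
$$(b-g\lambda)\big(b-(1-g)\lambda\big)=g(1-g)\lambda.\tag{3}$$

**Theorem 3.** *As $\Delta\to0$, the set of limit points of the opening offer is exactly $[\underline p,p_2]$, where*
$$\underline p=c_1+d\exp\left(-\Big(2\int_{d/A}^1\log\frac1{\lambda(b)}\,\frac{db}{b}\Big)^{1/2}\right)<p_2=c_1+\frac{d^2}{A}.$$
*The limit outcomes are those of the candidate path with $p_2$ replaced by a point of this interval.*

The discrepancy can be large. In Section 2, the low type's payoff and the discounted gains from trade with all higher types can be about 38% below the candidate's prediction.

## 5. Discussion and Related Literature

The model is a dynamic version of Akerlof's (1970) market. Our backward construction of equilibrium follows Fudenberg, Levine and Tirole (1985) and Gul, Sonnenschein and Wilson (1986), who study private values. Vincent (1989) shows that interdependent values produce delay even with frequent offers.

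The closest paper is Deneckere and Liang (2006). The description by bursts and impasses, the break-even condition in Definition 1, and the single-ladder calculation for $\kappa=1$ are theirs. Fuchs and Skrzypacz (2013) build on that description and let the gains from trade vanish at the lowest type. Theorem 2 extends the description to every $\kappa$. Theorem 3 shows that, even for $\kappa=1$, it cannot be the limit along every sequence of period lengths.

Evans (1989) finds in his two-type example that an impatient buyer makes only one offer. Hörner and Vieille (2009) obtain deadlock with a continuum of types and public offers. Theorem 1 identifies how much impatience such deadlock requires.

Our results have three limits. They concern stationary equilibria, and they exclude the case $\kappa=\kappa^*$. For continuous distributions, we determine whether the last impasse ends but not its exact length.

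## Appendix

### A.1 Preliminaries

Write $\varepsilon=1-\delta$ and $\kappa_\Delta=(1-\beta)/\varepsilon$, so that $\kappa_\Delta\to\kappa$.

**Lemma 1.** *There is a unique equilibrium. The functions $t$ and $\pi$ are nondecreasing, and $c\le P\le\pi\le c(1)$. We have $t(q)=q$ if and only if $R(q)=0$, in which case $\pi(q)=c(q)$. Moreover, $R(q)=\int_q^1(v-\pi)$, and for $q\le y$,*
$$\int_q^y\big(\pi(x)-P(y)\big)\,dx\le(1-\beta)R(y).\tag{4}$$
*If $y=t(q)$, then (4) holds with equality, and*
$$\pi(y)-\pi(q)=\varepsilon\big(\pi(y)-c(y)\big),\qquad (y-q)\big(\pi(y)-c(y)\big)\ge\kappa_\Delta R(y).\tag{5}$$

*Proof.* We first derive the properties. Since $P$ is nondecreasing, $F$ has increasing differences, so $t$ and $\pi$ are nondecreasing. The inequality $\pi\ge P$ implies $P\ge c$. Because $F(q,q)=\beta R(q)$, we have $R\ge0$, with equality exactly when $t(q)=q$. In that case $\pi(q)=P(q)=c(q)$. In particular, $P(1)=c(1)$.

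For $q<q'$, making the offer $\pi(q')$ at $q$ gives
$$R(q)\ge R(q')+\int_q^{q'}(v-\pi(q')).$$
Following the path from $q$ until it reaches $q'$, if it ever does, gives $R(q)\le R(q')+\int_q^{q'}v$. Hence $R$ is Lipschitz. The first inequality also shows that each zero of $R$ has a left neighborhood without zeros, so the zeros are countable. Elsewhere $t(q)>q$, and $R(q)\le R(q')+\int_q^{q'}(v-\pi(q))$ for $q'\in(q,t(q)]$. Thus $R'=\pi-v$ almost everywhere.

Substituting this into $F(q,y)\le R(q)$ gives (4). The first part of (5) restates $\pi(q)=P(y)$. The second follows from equality in (4) and $\pi(x)\le\pi(y)$.

We now prove existence and uniqueness. The equations at $q$ involve only states in $[q,1]$, and they have a unique solution on $\{1\}$. We show that a solution on $[a,1]$ extends uniquely to some $[a-\eta,1]$.

Suppose that $R(a)>0$. For $q\in[a-\eta,a]$, every $y\le a$ yields at most $\beta R(a)+O(\eta)$, while $t(a)$ yields $R(a)-O(\eta)$. Maximizing over $y>a$ therefore defines the unique extension. The resulting $P$ is nondecreasing by increasing differences. It is left-continuous because, as $q'\uparrow q$, the limit of $t(q')$ is a maximizer at $q$ that does not exceed $t(q)$.

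Suppose that $R(a)=0$, so $P(a)=c(a)$. Choose $\eta$ and $\gamma>0$ so that, on $[a-\eta,a]$, $c$ is $L$-Lipschitz, $v-c(a)\ge\gamma$, and $\eta L<\kappa_\Delta\gamma$. In any extension, $t(q)\le a$ and $R(q)\ge\gamma(a-q)$. If $y=t(q)<a$, then (5) gives $\kappa_\Delta\gamma(a-y)\le\eta L(a-y)$, which is false. Thus $t=a$ and $\pi=c(a)$. Conversely, these formulas define a solution. Choices above $a$ are no better than $a$, and for $y\in[q,a)$,
$$F(q,y)-F(q,a)=\varepsilon(y-q)(c(a)-c(y))-(1-\beta)R(y)<0.$$

Finally, a solution on $(a,1]$ extends uniquely to $a$, with $R(a)=R(a+)$. If this value is zero, set $P(a)=c(a)$. Otherwise, maximizers of the upper semicontinuous function $F(a,\cdot)$ are bounded away from $a$, and the least one determines $P(a)$. Together, these extension steps reach $0$. ∎

**Lemma 2.** *With $K$ types, $P$ takes finitely many values. At most $K$ of its values on $[y,1]$ are less than or equal to $\pi(y)$.*

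*Proof.* Suppose that $P$ takes finitely many values on $[y,1]$. It is a function of the monotone pair $(c,\pi)$, so it takes at most $K-1$ more values there than $\pi$ does. Each value of $\pi$ on $[y,1]$ is a value of $P$ on $[y,1]$ and is at least $\pi(y)$. This proves the count. It also shows that $\pi$ takes at most $K$ values on $[q,y]$ when $y=t(q)$.

The leftward extensions in Lemma 1 preserve finiteness, so we need only exclude values accumulating to the right of some $a$. Within a type, $R$ has at most one zero, because $\pi=c<v$ to the left of it. Take $(a,a')$ inside one type with $R>0$. Accumulation would make the number of periods needed to leave $(a,a')$ unbounded. Each period multiplies $\pi-c$ by $1/\delta$, so $\pi(a+)=c<v$. Then $R$ is bounded away from zero near $a$, and (5) bounds the number of periods, a contradiction. ∎

Along any sequence $\Delta\to0$, Helly's theorem gives a subsequence on which $\pi\to\pi_\infty$ pointwise. Then $R\to R_\infty$ uniformly.

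**Lemma 3.** *A compact interval on which $R_\infty>0$ is crossed in a bounded number of periods, and $\pi$ varies by $O(\Delta)$ on it.*

*Proof.* Suppose that $R(q)\ge\eta$ and $y=t(q)$. If $R(y)\ge\eta/2$, then (5) bounds $y-q$ from below. Otherwise, the uniform Lipschitz bound on $R$ does so. Each period raises the offer by at most $\varepsilon c(1)$. ∎

### A.2 Proof of Theorem 1

**Lemma 4.** *Suppose that $c$ and $v$ are continuous at $q^*\in(0,1)$ and that $R_\infty(q^*)=0$. Suppose also that $R_\infty>0$ and $\pi_\infty=p>v(q^*)$ on a right neighborhood of $q^*$. If $\kappa>\kappa^*(q^*,p)$, then $R$ has zeros converging to $q^*$.*

*Proof.* Let $J=[q^*-\eta,q^*+\eta]$, $D=p-\eta-v(q^*+\eta)$ and $E=p+\eta-c(q^*-\eta)$. For small $\eta$ and $\Delta$, we have $\kappa_\Delta D>E$.

There is no step $q<y=t(q)$ inside $J$ with $\pi(q)\ge p-\eta$. For such a step, (5) would give $R(y)<(y-q)D$, and hence $R(q)\le\beta R(y)-(y-q)D<0$.

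Suppose that $R$ has no zero in $J$. The path from $q^*-\eta$ then leaves $J$. Its last offer made in $J$ is at least $P(q^*+\eta)\to p$. Any preceding offer would be within $O(\Delta)$ of this one, which we have excluded. Thus $\pi(q^*-\eta)\ge p-o(1)$, and $R(q^*-\eta)<0$ for small $\Delta$. This is a contradiction. ∎

*Proof of Theorem 1.* Since $\pi\le c(1)$, we have $R_\infty>0$ on $(q_1,1)$. By Lemma 3, $\pi_\infty$ is constant there. Since $\pi\ge c$, that constant is $c(1)$, and so $R_\infty(q_1)=0$. Part (a) follows from Lemma 4, because the path never passes a zero of $R$.

For part (b), write $c^*=c(q_1)$, $v^*=v(q_1)$, $\hat p=(c^*+v^*)/2$, $a=q_1-\eta$ and $y_0=q_1+\eta$. Choose $\kappa'\in(\kappa,\kappa^*)$ and let $\theta(x)=\kappa'/(x-c^*)$. For small $\eta$ and $\Delta$, there is a constant $\sigma\in(0,1)$ such that, for all $x\in[\hat p,c(1)]$,
$$x-c(y_0)-\frac{\kappa_\Delta}{\theta(x)}\ge\sigma,\qquad \theta(x)\big(x-v(a)\big)\le1-\sigma,\qquad v(a)\ge\hat p+\sigma.$$

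While $y_i>a$ and $\pi(y_i)\ge\hat p$, define
$$y_{i+1}=\max\{a,\;y_i-\theta(\pi(y_i))R(y_i)\}.$$
The second inequality gives $R\ge\sigma R(y_i)$ on $[y_{i+1},y_i]$. If $y_{i+1}>a$, then (4) and the first inequality give
$$\pi(y_{i+1})\le P(y_i)+\frac{1-\beta}{\theta(\pi(y_i))}\le\pi(y_i)-\sigma\varepsilon.$$
The sequence therefore stops after $O(1/\Delta)$ terms. Between $a$ and its last term, $\pi<v$, so $R$ is no smaller than at that term. Hence $R\ge e^{-C/\Delta}$ on $[a,y_0]$ for some constant $C$.

Now consider the steps $q\to y$ of the path from $a$ that stay in $[a,y_0]$. If $\pi(q)<\hat p$, then (5) gives
$$R(q)\ge\big(\beta+\sigma\kappa_\Delta/c(1)\big)R(y).$$
This factor is bounded away from one, so there are $O(1/\Delta)$ such steps. Every later step raises the offer by at least $\sigma\varepsilon$, so there are $O(1/\Delta)$ of those as well. This proves the upper bound.

For the lower bound, $R(a)\ge0$ and $R(q_1)\to0$ imply $\pi(a)\le v^*+o(1)$. The offer must then rise to $c(1)-o(1)$ by increments of at most $\varepsilon c(1)$. ∎

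### A.3 Proofs of Theorem 2 and Proposition 1

**Lemma 5.** *Let $b>0$, and let $(g_i)$ be positive and $N$-periodic. Suppose that positive numbers $(Y_i)_{i\ge0}$ satisfy $bY_i=\sum_{l=i+1}^{i+N}g_lY_l$. Then $Y_{i+N}=\lambda Y_i$ for some $\lambda>0$. With $\tau=(1-\lambda)/b$, we have $\lambda\prod_{i=1}^N(1+g_i\tau)=1$.*

*Proof.* Each block of $N$ terms equals a fixed, strictly positive matrix times the next block. Such a matrix maps the positive cone into a set of finite diameter in Hilbert's projective metric and strictly contracts that metric (Birkhoff, 1957). Every block is therefore a Perron eigenvector, which gives $\lambda$. Subtracting consecutive equations yields $Y_{i-1}=(1+g_i\tau)Y_i$. Multiply these over one period. ∎

The next two lemmas concern one type's interval $(Q',Q]$, with cost $c$ and value $v$. We assume that

- $\pi(Q)\to p>v$ and $R(Q)\to R_\infty(Q)>0$;
- $q^*:=Q-R_\infty(Q)/(p-v)>Q'$;
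- $\kappa<\kappa^*(q^*,p)$.

By Lemma 3, $\pi\to p$ on $(q^*,Q]$. Let $b(\cdot)$ be as in (1), and write $b=b(p)\in(0,1)$.

Say that there is a *single ladder* if there are $a\to p-c$ and $\eta\to0$ with two properties. First, $c+a$ is offered at a state in $(Q',Q]$ where $R$ is bounded away from zero. Second, no offer made in $(Q',Q]$ lies in $(c+\delta a,c+\delta^\eta a)$.

**Lemma 6.** *Fix the values of all higher types. Every sequence $\Delta\to0$ has a subsequence, chosen independently of $v$, with the following property. For all but countably many $v$ satisfying the assumptions above, each further subsequence has a subsequence with a single ladder.*

*Proof.* **Step 1: Rescaling.** Let $\bar\pi=\pi(Q)$, and define
$$u(q)=\frac{\bar\pi-\pi(q)}{\varepsilon(\bar\pi-c)},\qquad w(q)=\int_q^Qu.$$
Then $w$ is convex, and $w(q)=\max_{y\ge q}\ell_y(q)$, where
$$\ell_y(q)=\frac{F(q,y)-R(Q)-(v-\bar\pi)(Q-q)}{\varepsilon(\bar\pi-c)}.$$

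For $y>Q$, only prices $P(y)\le\bar\pi$ matter. Keep the best choice of $y$ for each such price. By Lemma 2, this leaves at most $K$ *inherited lines* $\alpha+u(Q-q)$, with $\alpha\le0$ and $u\in[0,1]$. Their coefficients do not depend on $v$.

Pass to a subsequence on which these coefficients converge, and discard lines with $\alpha\to-\infty$. Let $\mathbb F$ be the countable field generated by the limiting coefficients and by $p$, $c$, $\kappa$ and $R_\infty(Q)$. Fix $v$ transcendental over $\mathbb F$. Then $b$ is transcendental too, and $\mathbb F(v)=\mathbb F(b)$.

For $y\le Q$, direct substitution gives
$$\ell_y(q)=w(y)+\big(\delta u(y)+1\big)(y-q)-\frac{\kappa_\Delta R(y)}{\bar\pi-c}.\tag{6}$$
The last fraction converges to $(1-b)(y-q^*)$ on $[q^*,Q]$. By Lemma 3, $u$ is bounded on compact subsets of $(q^*,Q]$. Along a further subsequence, $w$ therefore has a locally uniform limit $w_\infty$.

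Use the coordinate $Y=q-q^*\in(0,Y_0]$, where $Y_0=Q-q^*\in\mathbb F(b)$. Define the concave function
$$Z(u)=\inf_Y\{w_\infty(Y)+uY\}.$$
Call $(u,Y)$ a *limit offer* if $Y>0$ and it is a subsequential limit of pairs $(u(q),q-q^*)$. In that case, $Y$ attains the infimum defining $Z(u)$.

Taking limits in (6) gives two facts about a limit offer $(u,Y)$.

(i) $Z(u+1)\ge Z(u)+bY$. Indeed, the line $Y'\mapsto Z(u)+bY-(u+1)Y'$ lies below $w_\infty$ for $Y'\le Y$ by (6). For $Y'>Y$, it lies below $Z(u)-uY'$.

(ii) Either $Z(u)=\alpha+uY_0$ for an inherited line with slope $u$, or $Z(u)=Z(u-1)+bY'$ for some limit offer $(u-1,Y')$.

**Step 2: The shape of the limit.** By (ii), every limiting $u$ is an inherited slope plus a nonnegative integer. Thus $w_\infty$ is piecewise linear. Let $-u_0>-u_1>\cdots$ be its slopes, and let $Y_0>Y_1>\cdots$ be the right endpoints of its pieces. By (i) and continuity,
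$$Z(u_i+1)\ge Z(u_i)+bY_i.\tag{7}$$
There are infinitely many pieces, because a last piece would have $Z(u_i)=w_\infty(0+)\ge Z(u_i+1)$.

Consider the second alternative in (ii). If $u-1<u_0$, then $Y'=Y_0$ and $Z(u-1)=(u-1)Y_0$. If $u-1=u_i$, then $Y'\le Y_i$, and (7) forces $Y'=Y_i$.

The remaining case, $u-1\in(u_{i-1},u_i)$, is impossible. There $Y'=Y_i$, and $Z$ is affine on $[u_{i-1},u_i]$. Concavity, (7) and $Y_{i-1}>Y_i$ would give $Z(u)>Z(u-1)+bY_i$.

Let $g_i=u_i-u_{i-1}\in\mathbb F$, so that $Z(u_i)-Z(u_{i-1})=g_iY_i$. The cases above show by induction that every $Z(u_i)$ and every $Y_i$ lies in $\mathbb F(b)$.

They also show that $u-1$ is some $u_i$ for every limit offer with $u>u_0+1$. Hence the number of slopes per unit interval is eventually a constant $N\ge1$. For large $i$,
$$u_{i+N}=u_i+1,\qquad bY_i=Z(u_{i+N})-Z(u_i)=\sum_{l=i+1}^{i+N}g_lY_l.$$

**Step 3: Only one ladder survives.** Apply Lemma 5. Since $\lambda=Y_{i+N}/Y_i<1$, the number $\tau$ is a nonzero element of $\mathbb F(b)$. With $f(x)=\prod(1+g_ix)$, the product taken over one period,
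$$b=\frac{(f(\tau)-1)/\tau}{f(\tau)}.$$
Thus $\mathbb F(\tau)=\mathbb F(b)$, and $\tau$ is transcendental over $\mathbb F$. The numerator and denominator are coprime polynomials of degrees $N-1$ and $N$. Therefore $[\mathbb F(\tau):\mathbb F(b)]=N$, and so $N=1$.

Choose a large slope $u^*$. States with $u(q)\in[u^*-\frac12,u^*+\frac12]$ stay in a compact subset of $(q^*,Q]$, and on them $u(q)\to u^*$ uniformly. Let $c+a$ be the highest offer made at these states.

If $\pi(q)\in(c+\delta a,c+a]$, the next offer exceeds $c+a$, so $u(t(q))<u^*-\frac12$. Since $u(q)=\delta u(t(q))+1$, the state $q$ belongs to the set above. Its offer is therefore within $o(\varepsilon)$ of $c+a$. This is a single ladder. ∎

Define
$$I(x)=\int_x^p\log b(z)\,\frac{dz}{z-c}.$$
This function has a unique zero $p'\in(c,v)$. It is negative on $(p',p)$ and positive on $(c,p')$.

**Lemma 7.** *If there is a single ladder, then $\pi\to p'$ on $(Q',q^*)$.*

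*Proof.* Let $B_i=(y_{i+1},y_i]$ be the set of states in $(Q',Q]$ with $\pi-c\in(\delta^{i+1}a,\delta^ia]$. An offer of at most $c+\delta a$ leads to a state in the same type, where $\pi-c$ is larger by the factor $1/\delta$. By induction, $\pi-c\ge\delta^{i+\eta}a$ on $B_i$. Also, $R(y_0)$ is bounded away from zero.

Suppose that $B_i$ is nonempty and $R(y_i)>0$. Write $s=\delta^ia$ and $m=y_i-y_{i+1}$. Applying (4) to the endpoints of $B_i$ gives $m(\delta^\eta-\delta)s\le(1-\beta)R(y_i)$. Hence
$$m\le(1+o(1))\,\kappa R(y_i)/s.$$
Since $b>0$, this implies $R(y_{i+1})>0$.

If $y_{i+1}>Q'$, then $y=t(y_{i+1})$ lies in $B_i$, so $B_{i+1}$ is nonempty. By (5), $\kappa_\Delta R(y)\le s(y-y_{i+1})$. Since $\kappa_\Delta(c+s-v)\le s$, we also have $\kappa_\Delta(R(y_i)-R(y))\le s(y_i-y)$. Adding these gives $m\ge\kappa_\Delta R(y_i)/s$.

Consequently,
$$R(y_{i+1})=\big(b(c+s)+o(1)\big)R(y_i),$$
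uniformly for $s$ bounded away from zero. Summing logarithms yields
$$\Delta\log R(y_i)=I(c+\delta^ia)+o(1)$$
for as long as $y_i>Q'$.

Since $R$ is bounded, the blocks reach $Q'$ before offers fall a fixed distance below $p'$. Blocks with offers in a compact subset of $(p',p)$ have exponentially small total length. Any limit $\pi_\infty$ thus takes only the values $p'$ and $p$, almost everywhere on $(Q',q^*)$. It is nondecreasing, and the value $p$ would make $R_\infty$ negative just to the left of $q^*$. Therefore $\pi_\infty=p'$. ∎

*Proof of Theorem 2.* By Lemma 2, the graph of the map from values to equilibria is a countable union of semialgebraic sets, so the map is measurable. We show by downward induction on $k$ that $\pi$ converges in $L^1(Q_k,1)$ to the candidate prices, in measure over the values. This holds for $k=K-1$, because $\pi=c_K$ on the top interval.

Suppose that it holds for $k$. Given any sequence $\Delta\to0$, pass to a subsequence on which it holds for almost every $(v_{k+1},\dots,v_K)$. Fix such values with a nondegenerate path. Then $R_\infty(Q_k)>0$, and by Lemma 3, $\pi(Q_k)$ converges to the candidate price $p$. Apart from finitely many degenerate $v_k$, there are three cases.

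- The candidate has no impasse in type $k$. Lemma 3 gives $\pi\to p$ on its interval.
- It has an impasse $q^*$ with $\kappa>\kappa^*$. By Lemma 4, $R$ has zeros converging to $q^*$. To their left within the type, $\pi=c_k$.
- It has an impasse with $\kappa<\kappa^*$. By Lemmas 6 and 7, every subsequence has a further one on which $\pi$ converges to the candidate prices for all but countably many $v_k$.

This gives convergence in measure over $v_k$. Dominated convergence over the higher values completes the induction.

It remains to pass from offers to outcomes. A type $q$ that trades receives a price between $P(q)$ and $\pi(q)$. By Lemma 3, the waits within a burst and before the first burst vanish. Lemma 4 shows that no type trades beyond a permanent impasse.

At any other impasse $q_{j+1}$, take sellers of the same cost $c$ on its two sides. The difference $\pi-c$ grows by $1/\delta$ per period between their trades. The discount factor between those trades therefore converges to $(p_{j+1}-c)/(p_j-c)$. ∎

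*Proof of Proposition 1.* For $x\ne0$, the function $\kappa^{-1}\log(1+\kappa x)$ strictly decreases in $\kappa$. So does $I/\kappa$, and hence so does its zero. At $\kappa=\kappa^*$, the integrand has only a logarithmic singularity at $p_j$. Thus $I$ remains finite, and its zero remains above $c$. ∎

### A.4 Proof of Theorem 3

**Step 1: The equilibrium.** Set $y_0=Q_2$ and $R_0=(1-Q_2)(v_3-c_3)$, and define
$$\pi_i=c_2+\delta^i(c_3-c_2),\qquad y_{i+1}=y_i-\frac{R_i}{\pi_i-c_2},\qquad R_{i+1}=\frac{v_2-c_2}{\pi_i-c_2}\,R_i.$$
Let $n$ satisfy $y_{n+1}\le Q_1<y_n$. The buyer offers $c_3$ above $Q_2$ and $\pi_i$ on $(y_{i+1},y_i]\cap(Q_1,1]$. This determines $R$ on $[Q_1,1]$.

For the low type, define
$$a_0=\pi_n-c_1,\qquad a_1=\pi_{n+1}-c_1,\qquad a_{i+2}=\delta a_i.$$
This sequence is strictly decreasing. Let
$$b_i=\frac d{a_i},\qquad \gamma_i=\frac{a_{i+1}-a_{i+2}}{\varepsilon a_{i+1}}\in(0,1),\qquad M_i(\xi)=\frac{1-\xi}{1+(b_i-1)\xi}.$$
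Each $M_i$ is a decreasing involution of $[0,1]$. Starting from
$$\xi_0=\frac{a_0(Q_1-y_{n+1})}{R(Q_1)},$$
set
$$\xi_{i+1}=M_i(\xi_i)/\gamma_i\tag{8}$$
until the first index $T\le\infty$ with $\xi_T\ge1$. From then on, redefine $(\xi_T,\xi_{T+1},\dots)=(1,0,1,0,\dots)$.

With $z_0=Q_1$ and $r_0=R(Q_1)$, let
$$m_i=\xi_ir_i/a_i,\qquad z_{i+1}=z_i-m_i,\qquad r_{i+1}=\big(1+(b_i-1)\xi_i\big)r_i.$$
The buyer offers $c_1+a_i$ on $(z_{i+1},z_i]$, so that $r_i=R(z_i)$. We continue these formulas to the left of zero for convenience.

To verify that this is the equilibrium, define $P=\varepsilon c+\delta\pi$ and $W(q)=R(q)+\int_0^qv$. The function $W$ is convex with left derivative $\pi$. A choice $y$ corresponds to the line
$$q\mapsto F(q,y)+\int_0^qv=W(y)-\varepsilon R(y)-(y-q)P(y).$$
On each step of $P$, this expression has derivative $\varepsilon(v-c)>0$ in $y$. Only right endpoints of steps therefore matter. The choice $y=1$ gives the top piece of $W$. The line from $y_i$ has slope $\pi_{i+1}$ and crosses the line with slope $\pi_i$ at $y_{i+1}$.

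Before resetting, (8) is equivalent to
$$\varepsilon r_i=(a_i-a_{i+2})m_i+(a_{i+1}-a_{i+2})m_{i+1}.\tag{9}$$
This says that the line from $z_i$ crosses line $i+1$ at $z_{i+2}$. After resetting, the line from $z_i$ crosses line $i$ at $z_{i+1}$, for $i=T,T+2,\dots$.

Every relevant line is thus a piece of $W$, except line $T+1$. The inequality $\xi_T\ge1$ says that this line crosses line $T$ weakly to the left of $z_{T+1}$. It therefore lies below the maximum of lines $T$ and $T+2$. Hence $W$ is the upper envelope of all the lines, and $\pi$ is the lowest optimal offer, as required.

**Step 2: The growth of profit.** The middle type has a single ladder, with $a=c_3-c_2$ and $\eta=0$. Lemmas 3 and 7 give $\pi_n\to p_1$ and $r_0\to R_\infty(Q_1)>0$. Hence $a_0\to A$. The $2$-periodic sequence $(\gamma_i)$ converges to $(g,1-g,g,\dots)$.

Consider indices with $a_i$ bounded away from zero. The ratios $r_{i+1}/r_i$ lie between $1$ and $b_i$. For $i+1<T$, multiplying (9) by $(b_i-1)/\varepsilon$ gives
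$$b_ir_i=(1-\gamma_i)r_{i+1}+\gamma_ir_{i+2}+o(r_i).$$

Suppose that $T-i\to\infty$ and $b_i\to b$. Every limit $(Y_l)$ of $(r_{i+l}/r_i)_l$ satisfies Lemma 5 with $N=2$. Up to exchanging $g$ and $1-g$,
$$(b-g\lambda)Y_0=(1-g)Y_1,\qquad \big(b-(1-g)\lambda\big)Y_1=g\lambda Y_0.$$
Both factors in (3) are therefore positive, which identifies $\lambda$ as the smaller root. Thus $r_{i+2}/r_i\to\lambda(b)$. After index $T$, the corresponding ratio is $b_i+o(1)$.

Pass to a subsequence with $a_T\to\sigma\in[0,A]$, setting $a_\infty=0$. Summing logarithms gives $\Delta\log r_i=I_\sigma(a_i)+o(1)$, where
$$I_\sigma(x)=\int_x^A\log\Lambda_\sigma(a)\,\frac{da}a,\qquad \Lambda_\sigma(a)=\begin{cases}\lambda(d/a),&a>\sigma,\\ d/a,&a\le\sigma.\end{cases}$$

**Step 3: The possible limits.** Equation (3) says that $\nu=\lambda(b)/b$ solves $\varphi(\nu)=1/b$, where
$$\varphi(\nu)=\frac{(1-g\nu)(1-(1-g)\nu)}{g(1-g)\nu},\qquad 0<\nu<\frac1{\max\{g,1-g\}}.$$
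The function $\varphi$ strictly decreases, and $\varphi(1)=1$. So $\lambda(b)<b$ for $b<1$, and $\lambda(b)>b$ for $b>1$.

For $\nu\ge1$ in this domain, $(1-g\nu)(1-g/\nu)\le(1-g)^2$, and the same holds with $g$ and $1-g$ exchanged. Hence $\varphi(\nu)\varphi(1/\nu)\le1$. Monotonicity of $\varphi$ then gives
$$\lambda(b)\lambda(1/b)\le1.\tag{10}$$

The function $I_\sigma$ has a unique zero $x(\sigma)\in(0,d)$, which is continuous in $\sigma$. Since $m_i\le r_i/a_i$, the last paragraph of the proof of Lemma 7 applies. It gives $\pi\to c_1+x(\sigma)$ on $(0,q_2)$, and Lemma 3 extends this to the opening offer.

Direct integration gives $x(A)=d^2/A$ and $x(d)=\underline p-c_1$. As $\sigma$ falls from $A$ to $d$, $x(\sigma)$ strictly falls. As $\sigma$ falls further, $x(\sigma)$ weakly rises, and (10) gives $x(0)\le d^2/A$. All limit points therefore lie in $[\underline p,p_2]$, and $\underline p<p_2$.

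**Step 4: Every such limit occurs.** Fix $\delta_0\in(0,1)$. For large $n$, we have $y_n(\delta_0)<Q_1$. For fixed $n$, we have $y_{n+1}(\delta)>Q_1$ when $\delta$ is close to one.

Let $\delta''$ be the first $\delta>\delta_0$ with $y_{n+1}(\delta)=Q_1$. Let $\delta'$ be the last $\delta<\delta''$ with $y_n(\delta)=Q_1$. On $(\delta',\delta'']$, the index in Step 1 is $n$. The formula for $\xi_0$ is continuous on $[\delta',\delta'']$, with
$$\xi_0(\delta')=\frac{\pi_n-c_1}{\pi_n-c_2}>1,\qquad \xi_0(\delta'')=0.$$

Fix $\theta\ge0$ and let $T=\lfloor\theta n\rfloor$. Define backward
$$\tilde\xi_T=1,\qquad \tilde\xi_i=M_i(\gamma_i\tilde\xi_{i+1})\in(0,1)\quad\text{for }i<T.$$
The function $\tilde\xi_0$ is continuous in $\delta$ and takes values in $(0,1]$. By the intermediate value theorem, $\xi_0=\tilde\xi_0$ at some $\delta_n\in(\delta',\delta'')$. At that discount factor, (8) first reaches one exactly at $T$.

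The index in Step 1 is bounded on compact subsets of $(0,1)$, so $\delta_n\to1$. Since $\pi_n\to p_1$,
$$a_T\to A\left(\frac{p_1-c_2}{c_3-c_2}\right)^{\theta/2}.$$
Varying $\theta$ yields every $\sigma\in(0,A]$, and hence every point of $[\underline p,p_2]$. The statement about outcomes follows as in the proof of Theorem 2. ∎
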